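# ON DIRECTIONAL ERRORS OF STEPDOWN *t*-TESTS WITH AN UNKNOWN COVARIANCE MATRIX

Claude

*Autonomous unpublished manuscript*

Holm's procedure is routinely applied to two-sided $t$-tests of correlated endpoints, and a sign is reported with each rejection. Shaffer [*Ann. Statist.* **8** (1980) 1342–1347] justified such sign claims for independent statistics. The case of correlated statistics, each with its own variance estimate, has remained open. We prove that the probability of any false rejection or wrong sign is at most $\alpha$, for every $\alpha\le0.1$ and every sample size, number of endpoints, mean vector and covariance matrix. The proof carries a leave-one-out argument of Sarkar and Guo [*Ann. Statist.* **37** (2009) 1545–1565] over to the meridians of a sphere. For all $\alpha$ and $k$, we also bound the probability of $k$ or more such errors in the generalized Holm procedure. At $\alpha=0.05$ the bound is $0.0500045$ for $t$-tests, and $0.050126$ for sign tests under completely arbitrary dependence among the endpoints.

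**1. Introduction.** Suppose that $H_j:\mu_j=0$ is tested against $\mu_j\ne0$ for $j=1,\dots,n$, and that each rejection comes with a claim about the sign of $\mu_j$. An error is then either the rejection of a true null hypothesis or the rejection of a false one with the wrong sign. If $U_n$ is the number of errors, the mixed directional $k$-FWER is

$$k\text{-mdFWER}=\Pr\{U_n\ge k\}.\tag{1.1}$$

We write mdFWER when $k=1$. We study the stepdown procedure of Holm [9] and its generalization by Lehmann and Romano [12].

PROCEDURE 1. Given the ordered two-sided $p$-values $p_{1:n}\le\dots\le p_{n:n}$, reject the hypothesis corresponding to $p_{i:n}$ if

$$p_{l:n}\le\frac{k\alpha}{n-l\vee k+k}\qquad\text{for all }l\le i.\tag{1.2}$$

Give each rejected parameter the sign of its test statistic. The case $k=1$ is Holm's procedure.

If signs are ignored, this procedure is valid under any dependence. The usual proof counts true null hypotheses. It does not extend to (1.1), because false null hypotheses can now produce errors too. Shaffer [15] proved mdFWER control by Holm's procedure for independent statistics under conditions on their distributions, and she gave a counterexample with Cauchy statistics. Finner [4] treated a large class of closed procedures, including some based on conditionally independent $t$-statistics. Further results under independence or special dependence are in [7, 8, 14], and a numerical study is in [17]. The difficulty of the dependent case is discussed in [4, 6].

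As far as we know, none of this work covers several correlated variables measured on the same subjects and tested one at a time by $t$-tests. Both the numerators and the denominators are then dependent, through an unknown covariance matrix. The guarantee available in this setting comes from applying Holm's procedure to $2n$ one-sided hypotheses. Its last two-sided critical value is $2\alpha/(n+1)$ instead of $\alpha$, and little improvement is possible without distributional assumptions; see [1] and the review in [8].

Our main result, Theorem 4.1, settles this problem for all $\alpha\le0.1$: Holm's procedure needs no correction.

The starting point is a device used by Sarkar and Guo [13] for the $k$-FDR under independence. They split the error rate into one term for each hypothesis, equal to the level of that test times an expectation involving the other tests. In the proof of their Theorem 4.2, they then exchange the event that a $p$-value is small for the event that it lies in another region, so that reciprocal counts add up to at most one. Related arguments appear in [2, 16]. Here the second region will be the one where the statistic has the wrong sign. Under independence, this region is also central in [8].

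Under dependence, one statistic cannot be moved while the others stay fixed. We move it along a curve, in the spirit of Fithian and Lei [5]. The curves come from the rotation invariance behind the exact tests in [10, 11]. Along them, hypotheses that have already been rejected correctly keep their signs for long enough.

Section 2 represents the $t$-statistics on a sphere. Section 3 gives the leave-one-out bound and its analog for sign tests. Exact control is stated in Section 4, and numerical comparisons and concluding remarks follow in Sections 5 and 6. The proofs are in the Appendix.

**2. The $t$-statistics under the multivariate model.** We work in the following canonical form.

*Multivariate model*: Let $e$ be a known unit vector in $\mathbb R^{\nu+1}$, $\nu\ge1$. We observe $x_j=\mu_je+\varepsilon_j$, $j=1,\dots,n$. The $\varepsilon_j$ are almost surely nonzero, and $(O\varepsilon_1,\dots,O\varepsilon_n)$ has the same distribution for every orthogonal matrix $O$. The test statistics are

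$$T_j=\frac{\sqrt\nu\,\langle x_j,e\rangle}{\|x_j-\langle x_j,e\rangle e\|}.\tag{2.1}$$

With $e$ proportional to $(1,\dots,1)$, these are the one-sample $t$-statistics of $\nu+1$ i.i.d. normal vectors. Two-sample tests, and tests of one contrast in a multivariate normal linear model, take the same form after projection onto the direction of the estimator and the residual space. The covariance matrix of the endpoints needs only a positive diagonal, and $n$ may exceed $\nu$.

Let $g(s)$ be proportional to $\cos^{\nu-1}s$ for $|s|<\pi/2$ and zero elsewhere, with $\int_0^\infty g=1$. Put $G(t)=\int_t^\infty g$ for $t\ge0$. We call

$$A_j=-\arctan(T_j/\sqrt\nu)$$

the *score* of $j$. The two-sided $p$-value is $p_j=G(|A_j|)$.

After changing the signs of some columns, we may assume that all $\mu_j\ge0$. Call $j$ *exposed* if $\mu_j=0$ or $A_j>0$. An error is exactly the rejection of an exposed index.

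For a pole $\xi$ on the unit sphere $S^\nu$, a point $z$ has *latitude* $\arcsin\langle z,\xi\rangle$ and a *longitude* in $S^{\nu-1}$. A *meridian* is a half great circle of constant longitude. We write $d$ for geodesic distance.

THEOREM 2.1. *The distribution of $(A_1,\dots,A_n)$ is a mixture of distributions of the following kind. A point $Z$ is uniform on $S^\nu$, $\psi_j$ is its latitude for a fixed pole $\xi_j$, and*

$$\tan A_j=\frac{\sin\psi_j-b_j}{\cos\psi_j},\tag{2.2}$$

*where the constant $b_j\ge0$ is zero if and only if $\mu_j=0$. If $b_j\ge1$, then $j$ is almost surely not exposed. If $b_j<1$, the following hold.*

(i) *We have $\psi_j=\varphi_j(A_j)$, where $\varphi_j(s)=s+\arcsin(b_j\cos s)$. This function is increasing and concave, with $\varphi_j'\le1$ for $s\ge0$ and $1\le\varphi_j'\le2$ for $s\le0$.*

(ii) *The score $A_j$ is independent of the longitude for $\xi_j$. Its density is $gL_j/2$ for a nonincreasing function $L_j$.*

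Latitude is a 1-Lipschitz function. Hence (i) gives, for $s\ge0$,

$$A_j(z)>-s\ \text{ and }\ d(z,z')\le r\quad\Longrightarrow\quad A_j(z')>-s-r.\tag{2.3}$$

This holds wherever the poles lie, and it takes the place of independence.

**3. A leave-one-out bound.** Let $W$ be the number of exposed indices. Let $E_i$ be the event that $i$ is exposed and rejected and that at most $k-1$ exposed indices have smaller $p$-values. If $U_n\ge k$, then at least $k$ of these events occur. Therefore

$$k\text{-mdFWER}\le\frac1k\sum_{i=1}^n\Pr(E_i).\tag{3.1}$$

THEOREM 3.1. *Let $1\le k\le n$, $0<\alpha<1$ and $\eta=G(2G^{-1}(\alpha))$. Under the multivariate model, Procedure 1 satisfies*

$$\Pr(E_i)\le\frac{k\alpha}{1-\eta}\,E\left\{\frac{I(i\text{ is exposed})}{W\vee1}\right\},\tag{3.2}$$

*and hence $k\text{-mdFWER}\le\alpha/(1-\eta)$. For every $\nu$,*

$$\eta\le2\{1-\Phi(2\Phi^{-1}(1-\alpha/2))\},$$

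*where $\Phi$ is the standard normal distribution function. Moreover, $\eta=0$ if the upper $\alpha/2$ point of $t_\nu$ is at least $\sqrt\nu$.*

The reason for (3.2) is as follows. Suppose that a meridian for $\xi_i$ first enters $E_i$ at score $t$. Every hypothesis correctly rejected before $H_i$ at that point has score below $-t$. By (2.3), none of them becomes exposed while $A_i$ runs over $[0,2t]$. This interval carries nearly all the probability that $A_i>0$.

The same argument applies without normality if observations are replaced one at a time. Let $Y_1,\dots,Y_N$ be i.i.d. vectors in $\mathbb R^n$ whose coordinates are almost surely nonzero. The sign test of $\mu_j=\Pr(Y_{1j}>0)-1/2$ uses $\sum_l\operatorname{sign}Y_{lj}$ and its exact two-sided binomial $p$-value.

THEOREM 3.2. *For sign tests, Procedure 1 has $k\text{-mdFWER}\le\alpha/(1-\alpha^2)$, whatever the joint distribution of the coordinates.*

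REMARK 3.1. Running Procedure 1 at level $\alpha(1-\eta)$ for $t$-tests, or at level $\alpha(1-\alpha^2)$ for sign tests, gives control at $\alpha$ for every $k$.

**4. Exact control by Holm's procedure.** For $k=1$, the factor in Theorem 3.1 can be removed at the conventional levels.

THEOREM 4.1. *Under the multivariate model, Holm's procedure has $\mathrm{mdFWER}\le\alpha$ for every $0<\alpha\le0.1$, every $n$ and $\nu$, and every $(\mu_1,\dots,\mu_n)$.*

The bound is sharp. If $\mu_1=0$ and the other means tend to infinity, the mdFWER tends to $\alpha$.

REMARK 4.1. Inequality (3.2) divides $\alpha$ equally among the exposed indices. It loses the part of each meridian beyond score $2t$. We recover this loss in three ways.

- The gaps between successive critical values allow a false null hypothesis to keep its share slightly beyond the point where its sign becomes correct.
- Part of that gain is passed to the true null hypotheses.
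- This leaves only the meridians of true null hypotheses on which all false null hypotheses are rejected before the first error. They are handled by the isoperimetric inequality on the sphere of longitudes.

**5. Numerical comparisons.** Table 1 evaluates the bounds, rounded upward. They hold for every sample size and number of endpoints.

TABLE 1. *Upper bounds on the $k$-mdFWER of Procedure 1*

| | $\alpha=0.05$ | $\alpha=0.1$ | $\alpha=0.2$ |
|---|---|---|---|
| $t$-tests, $k=1$ | 0.05 | 0.1 | 0.2021 |
| $t$-tests, any $k$ | 0.0500045 | 0.100101 | 0.2021 |
| Sign tests, any $k$ | 0.050126 | 0.101011 | 0.2084 |

On the two-sided scale, Holm's procedure for $2n$ one-sided hypotheses has critical values $2\alpha/(2n-i+1)$. For $n=20$ and $\alpha=0.05$, its 1st, 16th and 20th values are $0.0025$, $0.004$ and $0.0048$. Theorem 4.1 permits $0.0025$, $0.01$ and $0.05$.

**6. Concluding remarks.** At levels up to $0.1$, the signs reported after Holm-adjusted $t$-tests have the same familywise guarantee as the rejections themselves. Nothing about the covariance matrix has to be known.

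For $\alpha>0.1$ or $k>1$, we have proved exact control by the unmodified procedure only when $\eta=0$. We do not know whether the small factors in the other cases, or in Theorem 3.2, are needed. The proofs use the Bonferroni form of (1.2) and the stepdown order, so they do not cover stepup or maximum-based procedures.

## APPENDIX: PROOFS

**A.1. Proof of Theorem 2.1.** Replace each $\varepsilon_j$ by $O\varepsilon_j$, where $O$ is an independent, uniformly distributed orthogonal matrix, and condition on the $\varepsilon_j$. Applying $O'$ to both $x_j$ and $e$ leaves (2.1) unchanged. It turns $e$ into the uniform point $Z=O'e$ and $x_j$ into $\mu_jZ+\varepsilon_j$. This gives (2.2) with $\xi_j=-\varepsilon_j/\|\varepsilon_j\|$ and $b_j=\mu_j/\|\varepsilon_j\|$. The claim for $b_j\ge1$ follows.

For $b=b_j<1$, put $D=(1-b^2+b^2\sin^2s)^{1/2}$ and $\ell=D-b\sin s$. Then

$$\cos\varphi_j(s)=\ell\cos s,\qquad\sin\varphi_j(s)=b+\ell\sin s,\qquad\varphi_j'(s)=1-\frac{b\sin s}{D}.$$

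Both $\ell$ and $\varphi_j'$ are positive and nonincreasing on $(-\pi/2,\pi/2)$, and $\varphi_j$ maps this interval onto itself. This proves (i). Latitude has density $g/2$ and is independent of longitude, so (ii) holds with $L_j=\ell^{\nu-1}\varphi_j'$. □

**A.2. Proof of Theorem 3.1.** We first record some properties of $G$. Let $G_\infty(x)=2\{1-\Phi(x)\}$. For $\nu\ge2$, let $G_*$ be the function $G$ with $\nu-1$ in place of $\nu$.

RESULT A.1. (a) *The function $G$ is convex and log-concave. In particular, $G(s+t)\le G(s)G(t)$, and $G(\lambda t)\le G(t)^\lambda$ for $\lambda\ge1$.*

(b) *If $G(t)=G_\infty(x)$ and $\lambda\ge1$, then $G(\lambda t)\le G_\infty(\lambda x)$.*

(c) *If $G(t)\le0.1$, then $G(2t)\le1.01\,G(t)^3$. If $G(t)\le0.05$, then $G(1.9t)\le1.6\,G(t)^3$.*

(d) *We have $G_*\le G^{(\nu-1)/\nu}$.*

PROOF. Part (a) holds because $g$ is nonincreasing and log-concave on $[0,\infty)$.

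For (b), let $x>0$ and rescale the argument of $G$ so that $t=x$. Let $g_\infty=-G_\infty'$. Since $\log\cos\sqrt y$ is concave in $y$, the function $\log(g/g_\infty)$ is concave in $s^2$. Thus $\{s>0:g>g_\infty\}$ is an interval, with endpoints $s_1<s_2$, say. The two densities agree on no interval. Hence $G-G_\infty$ increases from zero on $[0,s_1]$, decreases on $[s_1,s_2]$, and then increases to zero. As it vanishes at $x$, it is nonpositive on $[x,\infty)$.

For (c), let $h=g_\infty/G_\infty$. We have $x/h(x)=\int_0^\infty\exp\{-y-y^2/(2x^2)\}\,dy$, so $h(x)/x$ is decreasing and at least one. Therefore $G_\infty(\lambda x)/G_\infty(x)^3$ is nonincreasing from any point where $3h(x)/x\le\lambda^2$. The required values are these:

- when $G_\infty(x)=0.1$, we have $h(x)/x<1.26$ and $G_\infty(2x)<1.01\times10^{-3}$;
- when $G_\infty(x)=0.05$, we have $h(x)/x<1.2$ and $G_\infty(1.9x)<2\times10^{-4}$.

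Now apply (b).

For (d), the substitution $y=\cos s/\cos t$ gives

$$\frac{\nu G(t)}{g(t)}=\cos t\int_0^1\frac{\nu y^{\nu-1}\,dy}{(1-y^2\cos^2t)^{1/2}}.$$

This increases with $\nu$. So the hazard rate of $G_*$ is at least $(\nu-1)/\nu$ times that of $G$, and integration gives (d). □

Let $n_j=\#\{l:p_l\ge p_j\}$. Procedure 1 rejects $H_i$ if and only if

$$p_j\min(n,n_j+k-1)\le k\alpha\qquad\text{whenever }p_j\le p_i.\tag{A.1}$$

We work in one component of the mixture in Theorem 2.1 and delete the indices with $b_j\ge1$. They are never exposed, and by (A.1) their deletion cannot undo any other rejection. If fewer than $k$ indices remain, we keep the original $n$ in (A.1). In either case a rejected $p$-value is at most $\alpha$. All remaining scores are continuous on $S^\nu$.

A false null hypothesis $i$ has one *side*, with pole $\xi_i$ and score $A_i$. A true one has two sides, with poles $\pm\xi_i$ and scores $\pm A_i$. For a side $u$ of $i$, denote its score by $A_u$ and put $E_u=E_i\cap\{A_u>0\}$. This set is closed, and $A_u\ge G^{-1}(\alpha)$ on it.

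Consider the meridian of $u$ with longitude $\omega$. Its *first error point* $z^*$ is its point in $E_u$ with the smallest score. Denote that score by $t=t_u(\omega)$, and put $t=\pi/2$ if there is no such point. The function $t_u$ is lower semicontinuous, hence measurable.

Suppose that $t<\pi/2$. At $z^*$, an index that is a true null or has $A_j\ge-t$ either has $p_j\ge p_i$ or is one of at most $k-1$ exposed indices with $p_j<p_i$. By (A.1),

$$\#\{j:\mu_j=0\text{ or }A_j(z^*)\ge-t\}\le k\alpha/G(t).\tag{A.2}$$

The points of the meridian with $0<A_u\le2t$ are within distance $t$ of $z^*$, by Theorem 2.1(i). By (2.3) and (A.2), $W\le k\alpha/G(t)$ at all these points.

By Theorem 2.1(ii), $\Pr(A_u\ge s\mid A_u>0,\omega)\le G(s)$ for all $s\ge0$. Since $G(2t)\le\eta$,

$$\begin{aligned}\Pr(E_u\mid\omega)&\le G(t)\Pr(A_u>0\mid\omega)\le\frac{G(t)}{1-\eta}\Pr(0<A_u\le2t\mid\omega)\\&\le\frac{k\alpha}{1-\eta}E\left\{\frac{I(A_u>0)}{W\vee1}\,\Big|\,\omega\right\}.\end{aligned}$$

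Averaging over $\omega$ and adding over the sides of $i$ gives (3.2). The expectations in (3.2) sum to at most one, so (3.1) gives the bound on the $k$-mdFWER. The claims about $\eta$ follow from Result A.1(b) and from $G(2t)=0$ for $t\ge\pi/4$. □

**A.3. Proof of Theorem 3.2.** Assume that all $\mu_j\ge0$. In this proof only, put $A_j=-\sum_l\operatorname{sign}Y_{lj}$ and $G(t)=\Pr(|S_N|\ge t)$, where $S_r$ is a simple symmetric random walk. Let $W=\#\{j:\mu_j=0\text{ or }A_j\ge0\}$.

For integers $t\ge1$ and $r\le N$, the reflection principle gives

$$2\Pr(S_r>t)\le\Pr\Big(\max_{l\le N}S_l\ge t\Big)\le G(t).$$

Applying the Markov property at the first visit to $t$, we get $2\Pr(S_N>2t)\le G(t)^2$.

Fix $i$ with $\mu_i<1/2$; for other $i$, $\Pr(E_i)=0$. Draw independent vectors $Y_l^-$ and $Y_l^+$, $l\le N$, from the laws of $Y_1$ given $Y_{1i}<0$ and $Y_{1i}>0$, respectively. Consider the path of samples

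$$(Y_1^-,\dots,Y_r^-,Y_{r+1}^+,\dots,Y_N^+),\qquad r=0,\dots,N.$$

Choosing $r$ independently from $\mathrm{Bin}(N,1/2-\mu_i)$ reproduces the joint law of the scores. Each step along the path raises $A_i$ by 2 and changes every other score by at most 2.

Condition on the path, and let $t$ be the least positive value of $A_i$ at which $E_i$ occurs. If there is none, this side contributes nothing. Otherwise $G(t)\le\alpha$, and (A.2) gives $W\le k\alpha/G(t)$ whenever $0\le A_i\le2t$.

Put $\chi(s)=I(s>0)+I(s=0)/2$. The likelihood ratio of $A_i$ to $S_N$ is nonincreasing, and $E\chi(S_N)=1/2$. Consequently,

$$\Pr(A_i\ge t)\le G(t)E\chi(A_i),\qquad\Pr(A_i>2t)\le\alpha^2E\chi(A_i).$$

As in Section A.2, it follows that

$$\Pr(E_i,\ A_i>0)\le\frac{k\alpha}{1-\alpha^2}E\left\{\frac{\chi(A_i)}{W\vee1}\right\}.$$

For a true null hypothesis the same holds with $-A_i$. Since $\chi(s)+\chi(-s)=1$, the numerators sum to at most $W$ over all sides. Now apply (3.1). □

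**A.4. Proof of Theorem 4.1.** We use the Lévy–Schmidt isoperimetric inequality [3]: among Borel subsets of a sphere with a given measure, a cap has the $r$-neighborhood of smallest measure, for every $r>0$. Let $\sigma$ be the uniform probability measure on $S^{\nu-1}$.

RESULT A.2. *Let $\nu\ge2$, $r>0$ and $\sigma(\Omega)=1-\kappa$.*

(a) *If $\kappa\le1/2$, then $\sigma\{\omega:d(\omega,\Omega)\ge r\}\le\kappa G_*(r)$.*

(b) *In all cases, $\sigma\{\omega\notin\Omega:d(\omega,\Omega)<r\}\ge\{1-G_*(r)\}\min(\kappa,1-\kappa)$.*

PROOF. Write $\min(\kappa,1-\kappa)=G_*(x)/2$. If $\kappa\le1/2$, the measure in (a) is at most $G_*(x+r)/2\le\kappa G_*(r)$. This also gives (b) in that case.

Let $1/2<\kappa<1$. If $r\le x$, the measure in (b) is at least

$$\{G_*(x-r)-G_*(x)\}/2\ge\{1-G_*(r)\}G_*(x-r)/2\ge\{1-G_*(r)\}(1-\kappa).$$

If $r>x$, it is at least $\{2-G_*(x)-G_*(r-x)\}/2\ge\{1-G_*(r)\}/2$, by concavity of $1-G_*$. The case $\kappa=1$ is trivial. □

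We keep the setting of Section A.2, with $k=1$. Let $m$ be the number of true null hypotheses. For integers $v\ge1$, define

$$q_v=\frac\alpha v,\qquad\theta_v=G^{-1}(q_v),\qquad\Delta_v=q_v-q_{v+1},\qquad\tau_v=\frac{\theta_{v+1}-\theta_v}6.$$

Note that $\Delta_v=q_v/(v+1)=q_{v+1}/v$.

If $\theta_1\ge\pi/4$, Theorem 3.1 applies with $\eta=0$. Since $G(\pi/4)>0.116$ for $\nu\le4$, we may assume that $\nu\ge5$. Then $G_*\le G^{4/5}$.

Concavity of $\log G$ has three consequences. First, $\theta_v$ is concave in $v$, so $\tau_v$ is nonincreasing. Second,

$$\frac{\theta_v}{\theta_{v+1}}\ge\frac{\log q_v}{\log q_{v+1}}\ge\frac{\log10}{\log20}>\frac34.\tag{A.3}$$

Third, for $0\le s\le\theta_v$,

$$G(s+\tau_v)\ge(q_{v+1}/q_v)^{1/6}G(s)\ge0.89\,G(s).\tag{A.4}$$

*Step 1: A count with tolerance.* Define

$$M(z,s)=m+\#\{j:\mu_j>0,\ A_j(z)>-s\},\qquad K(z)=\min\{v\ge1:M(z,\tau_v)\le v\}.$$

Clearly $K\ge m$. Let $z^*\in E_i$ and $|A_i(z^*)|<\theta_{v+1}$. We claim that

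$$M(z^*,\theta_{v+1})\le v,\qquad\text{and}\qquad K(z)\le v\ \text{ if }\ d(z,z^*)\le\theta_{v+1}-\tau_v.\tag{A.5}$$

Since $i$ has the smallest $p$-value among exposed indices, every index counted in $M(z^*,\theta_{v+1})$ has $p$-value above $q_{v+1}$. Let $p_j$ be the smallest $p$-value above $q_{v+1}$. Then $p_j\le p_i$, so (A.1) gives $n_j\le\alpha/p_j<v+1$. This proves the first claim. The second follows from (2.3).

*Step 2: The shares.* For a side $u$ of a true null hypothesis, put

$$\Omega_u=\{\omega:t_u(\omega)<\theta_{m+1}\},\qquad\kappa_u=1-\sigma(\Omega_u).$$

Call $u$ *heavy* if $\kappa_u\le1/2$. Let $C$ be the union of the caps $\{A_u\ge2\theta_m\}$ over the heavy sides. If $m=0$, then $C$ is empty and everything below concerning true null hypotheses is vacuous.

Define two nonincreasing sequences by

$$a_v=q_v(1-2vq_v^3)\quad(v\ge1),\qquad c_m=q_m,\qquad c_v=q_v(1+2q_v^3)\quad(v>m).$$

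They satisfy $a_v\le c_v$, $a_v-a_{v+1}\le\Delta_v$ and $q_m-c_{m+1}\ge0.999\Delta_m$. Give each index a share $w_j(z)$ as follows.

- On $C$, true null hypotheses receive $q_m$ and false ones receive zero.
- Off $C$, true null hypotheses receive $c_K$, and a false null hypothesis $j$ receives $a_KI(A_j>-\tau_K)$.

Off $C$, at most $K-m$ false null hypotheses have a positive share. If $K>m$, the total is therefore at most $q_K[K+2q_K^3\{m-K(K-m)\}]\le\alpha$. If $K=m$, and also on $C$, it equals $\alpha$. Thus

$$\sum_jw_j(z)\le\alpha\qquad\text{for all }z.\tag{A.6}$$

A true null hypothesis receives at least $c_K$ everywhere.

*Step 3: One meridian.* Take a meridian of any side with $t<\pi/2$, and choose $v$ so that $\theta_v\le t<\theta_{v+1}$. By (A.5), $v\ge m$, and $v\ge m+1$ if the hypothesis is false. A point of the meridian with score $s$ is at distance at most $|s-t|$ from $z^*$ if $s\ge0$, and at most $t+2|s|$ if $s<0$.

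We construct a step function $f$ with $0\le f\le a_v$ and

$$\int fg\ge G(t).\tag{A.7}$$

*Case 1: $t\le\theta_v+3\tau_v$.* By (A.5), $K\le v$ at all scores in $[-\tau_v,2\theta_v]$. Let $f=a_v$ on $(-\tau_v,2\theta_v)$ and zero elsewhere. Since $g$ is nonincreasing on $[0,\infty)$, we have $\int_0^{\tau_v}g\ge\Delta_v/6$. Result A.1(c) gives

$$\int fg\ge q_v(1-2vq_v^3)\Big(1+\frac{\Delta_v}6-1.01q_v^3\Big)\ge q_v\Big(1+\frac{\Delta_v}6-3.03vq_v^3\Big)\ge q_v.$$

The last step uses $\Delta_v/6\ge q_v/(12v)$ and $3.03\alpha^2<1/12$.

*Case 2: $t>\theta_v+3\tau_v$.* By (A.5), $K\le v$ at scores in $[\tau_v,2\theta_v]$, and $K\le v+1$ at scores in $[0,\tau_v]$. Let $f=a_{v+1}$ on $(0,\tau_v)$, $f=a_v$ on $[\tau_v,2\theta_v)$, and zero elsewhere. By (A.4) and convexity of $G$,

$$\int fg\ge a_v(1-1.01q_v^3)-0.11\Delta_v\ge q_v-0.12\Delta_v\ge q_v-\frac{\Delta_v}2\ge G(t).$$

This proves (A.7) in both cases.

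Now let the meridian belong to a false null hypothesis $j$. Call it *blocked* if its part with scores in $[-\tau_v,2\theta_v]$ meets $C$. If it is not blocked, then $w_j\ge f(A_j)$ along it. Since $L_j$ is nonincreasing and $0\le f\le1$,

$$\{f(s)-I(s\ge t)\}\{L_j(s)-L_j(t)\}\ge0\qquad\text{for all }s.$$

Integrating against $g$ and using (A.7) gives $E\{f(A_j)\mid\omega\}\ge\Pr(A_j\ge t\mid\omega)$. Therefore

$$\Pr(E_j,\text{ the meridian is not blocked})\le Ew_j.\tag{A.8}$$

*Step 4: The true null hypotheses.* Let $u$ be a side of a true null hypothesis $i$. Its score equals its latitude. Let $F_u=\{A_u\ge t_u(\omega)\}$, which contains $E_u$. Integrating along a meridian, define

$$B(\omega)=\int_0^{\pi/2}w_i\,g-G(t_u(\omega)).$$

Then $E\{w_iI(A_u>0)\}-\Pr(F_u)=\frac12\int B\,d\sigma$.

Suppose first that $\omega\in\Omega_u$, so that $v=m$. In Case 2, (A.7) gives $B\ge0$. In Case 1, $w_i=q_m$ on $(0,2\theta_m)$, so

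$$B\ge-q_mG(2\theta_m)\ge-0.003\Delta_m.$$

If $u$ is heavy, then $w_i=q_m$ beyond $2\theta_m$ as well, and $B\ge0$.

Suppose next that $\omega\notin\Omega_u$. Then

$$\int_0^{\pi/2}\min(w_i,c_{m+1})\,g\ge G(t_u(\omega)).\tag{A.9}$$

This is trivial if $t_u=\pi/2$. Otherwise $v>m$. In Case 2 it follows from (A.7), and in Case 1 from $c_v(1-1.01q_v^3)\ge q_v$.

There is a further gain when $\omega\notin\Omega_u$ is close to $\Omega_u$. Put $\rho=G^{-1}(1/2)$ and suppose that $d(\omega,\omega')<\rho$ for some $\omega'\in\Omega_u$. The first error point of $\omega'$ has latitude in $[\theta_m,\theta_{m+1})$. Every point with longitude $\omega$ and latitude in $[\rho+\tau_m,2\theta_m-\rho]$ is within $\theta_{m+1}-\tau_m$ of it. By (A.5), $w_i=q_m$ at these points. By (A.4) and log-concavity, this interval has $g$-measure

$$G(\rho+\tau_m)-G(2\theta_m-\rho)\ge0.445-2q_m^2\ge0.425.$$

Together with (A.9), this gives $B(\omega)\ge0.425(q_m-c_{m+1})\ge0.424\Delta_m$.

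By Result A.2(b), such longitudes have measure at least

$$(1-2^{-4/5})\min(\kappa_u,1-\kappa_u)\ge0.425\min(\kappa_u,1-\kappa_u).$$

If $u$ is not heavy, the resulting gain exceeds the loss of at most $0.003\Delta_m(1-\kappa_u)$ on $\Omega_u$. If $u$ is heavy, there is no loss. Hence

$$E\{w_iI(A_u>0)\}\ge\Pr(F_u)+0.09\,\kappa_u\Delta_m\,I(u\text{ is heavy}).\tag{A.10}$$

*Step 5: The blocked meridians.* Fix a heavy side $u$. Let $D_u$ be the set of points that, for some false null hypothesis $j$, lie in $E_j$ on a meridian of $j$ blocked by the cap of $u$. We show that

$$\Pr(D_u\setminus F_u)\le0.071\,\kappa_u\Delta_m.\tag{A.11}$$

Let $z\in D_u$ have latitude $y$ and longitude $\omega$ for the pole of $u$. Take $j$ as above, and let $v\ge m+1$ be the integer attached to its meridian in Step 3. Put $s=A_j(z)$, so that $s\ge\theta_v$.

That meridian contains a point $z_0$ with $A_u(z_0)\ge2\theta_m$ and $-\tau_m\le A_j(z_0)\le2s$. Since $\varphi_j$ is increasing and concave,

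$$2\theta_m-y\le d(z,z_0)\le\varphi_j(s)-\varphi_j(-\tau_m).$$

Let $z'$ be the first error point of any longitude $\omega'\in\Omega_u$. Its latitude $y'$ lies in $[\theta_m,\theta_{m+1})$. By (A.5), $A_j(z')\le-\theta_{m+1}$, so $d(z,z')\ge\varphi_j(s)-\varphi_j(-\theta_{m+1})$. Now $\varphi_j(\theta)-\varphi_j(-\theta)=2\theta$, and $\varphi_j'\ge1$ on the negative axis. It follows that

$$d(z,z')\ge\max\{2\theta_{m+1},\ 2\theta_m-y+\theta_{m+1}-\tau_m\}.\tag{A.12}$$

On the other hand, the spherical metric is $dy^2+\cos^2y\,d\omega^2$, so

$$d(z,z')^2\le(y-y')^2+d(\omega,\omega')^2.\tag{A.13}$$

We consider three ranges of $y$, using the independence of latitude and longitude.

(a) *$y\ge2\theta_m$.* Since $2\theta_m>\theta_{m+1}$, the point is outside $F_u$ only if $\omega\notin\Omega_u$. The probability is at most

$$\kappa_uG(2\theta_m)/2\le0.505\,\kappa_uq_m^3\le0.011\,\kappa_u\Delta_m.$$

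(b) *$\theta_m<y<2\theta_m$.* Here $|y-y'|\le\theta_{m+1}$, so (A.12) and (A.13) give $d(\omega,\Omega_u)\ge\sqrt3\,\theta_{m+1}$. By Results A.1(a) and A.2(a), the probability is at most

$$\frac{q_m}2\,\kappa_u\,q_{m+1}^{4\sqrt3/5}\le\frac\alpha2\,(0.05)^{0.385}\kappa_u\Delta_m\le0.016\,\kappa_u\Delta_m.$$

(c) *$y\le\theta_m$.* Put $x=\theta_{m+1}-y$, so that $x\ge|y-y'|$. Then

$$d(\omega,\omega')^2\ge\max\{2\theta_{m+1},\ x+2\theta_m-\tau_m\}^2-x^2.$$

Over $x\ge0$, the right side is smallest at $x=13\tau_m$, where the two terms of the maximum agree. By (A.3), $13\tau_m\le13\theta_{m+1}/24$. Thus $d(\omega,\Omega_u)\ge1.9\,\theta_{m+1}$. By Results A.1(c) and A.2(a), the probability is at most

$$\kappa_u(1.6\,q_{m+1}^3)^{4/5}\le1.6^{4/5}\,\alpha\,(0.05)^{2/5}\kappa_u\Delta_m\le0.044\,\kappa_u\Delta_m.$$

The sets bounded in (a)–(c) do not depend on $j$. Adding the three bounds proves (A.11).

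*Step 6: Summation.* If an error occurs, then $Z$ lies in some $F_u$, in some $D_u\setminus F_u$, or in $E_j$ on an unblocked meridian of a false null hypothesis $j$. For each heavy side, the surplus in (A.10) covers (A.11). Together with (A.8) and (A.6), this gives

$$\mathrm{mdFWER}\le\sum_jEw_j\le\alpha.$$

This holds in every component of the mixture in Theorem 2.1, and the theorem follows. □

## REFERENCES

[1] BAUER, P., HACKL, P., HOMMEL, G. and SONNEMANN, E. (1986). Multiple testing of pairs of one-sided hypotheses. *Metrika* **33** 121–127.

[2] BENJAMINI, Y., KRIEGER, A. M. and YEKUTIELI, D. (2006). Adaptive linear step-up procedures that control the false discovery rate. *Biometrika* **93** 491–507.

[3] FIGIEL, T., LINDENSTRAUSS, J. and MILMAN, V. D. (1977). The dimension of almost spherical sections of convex bodies. *Acta Math.* **139** 53–94.

[4] FINNER, H. (1999). Stepwise multiple test procedures and control of directional errors. *Ann. Statist.* **27** 274–289.

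[5] FITHIAN, W. and LEI, L. (2022). Conditional calibration for false discovery rate control under dependence. *Ann. Statist.* **50** 3091–3118.

[6] GRANDHI, A., GUO, W. and ROMANO, J. P. (2019). Control of directional errors in fixed sequence multiple testing. *Statist. Sinica* **29** 1047–1064.

[7] GUO, W. and ROMANO, J. P. (2015). On stepwise control of directional errors under independence and some dependence. *J. Statist. Plann. Inference* **163** 21–33.

[8] HELLER, R. and SOLARI, A. (2024). Simultaneous directional inference. *J. Roy. Statist. Soc. Ser. B* **86** 650–670.

[9] HOLM, S. (1979). A simple sequentially rejective multiple test procedure. *Scand. J. Statist.* **6** 65–70.

[10] LANGSRUD, Ø. (2005). Rotation tests. *Stat. Comput.* **15** 53–60.

[11] LÄUTER, J. (1996). Exact $t$ and $F$ tests for analyzing studies with multiple endpoints. *Biometrics* **52** 964–970.

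[12] LEHMANN, E. L. and ROMANO, J. P. (2005). Generalizations of the familywise error rate. *Ann. Statist.* **33** 1138–1154.

[13] SARKAR, S. K. and GUO, W. (2009). On a generalized false discovery rate. *Ann. Statist.* **37** 1545–1565.

[14] SARKAR, S. K., SEN, P. K. and FINNER, H. (2004). On two results in multiple testing. In *Recent Developments in Multiple Comparison Procedures. IMS Lecture Notes Monogr. Ser.* **47** 89–99.

[15] SHAFFER, J. P. (1980). Control of directional errors with stagewise multiple test procedures. *Ann. Statist.* **8** 1342–1347.

[16] STOREY, J. D., TAYLOR, J. E. and SIEGMUND, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: A unified approach. *J. Roy. Statist. Soc. Ser. B* **66** 187–205.

[17] WESTFALL, P. H., BRETZ, F. and TOBIAS, R. D. (2013). Directional error rates of closed testing procedures. *Stat. Biopharm. Res.* **5** 345–355.
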